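# The computational breakdown point of Gaussian linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary corrupts a fraction $\rho$ of $m$ Gaussian linear measurements of a vector in $\mathbb R^n$. With $m=O(n)$, $\ell_1$ regression recovers the vector for $\rho<0.239\ldots$ and fails above that value. Karmalkar and Price asked whether a polynomial-time algorithm can tolerate every $\rho<1/2$. We give a polynomial-time decoder that, with $m=O(n)$, tolerates every $\rho$ below a new explicit constant $\rho_2\approx0.312$. Above $\rho_2$, statistical-query algorithms and low-degree tests need about $n^{3/2}$ measurements or more. For every sparsity level and all but finitely many $\rho<1/2$, we give a decoder and a lower bound in these models that match up to logarithmic factors. The decoder builds on the two-step reweighted $\ell_1$ method of Khajehnejad, Xu, Avestimehr and Hassibi.

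## 1. Introduction

Let $A\in\mathbb R^{m\times n}$ have independent $N(0,1)$ entries and rows $a_i$. We observe $y=Ax+e$. The signal $x$ has at most $s$ nonzero entries; $s=n$ is the *dense* case. The error $e$ is chosen by an adversary who knows $A$ and $x$.

Write $\|\cdot\|$ for the Euclidean norm of vectors and tensors. For $v\in\mathbb R^m$, let $v_S$ be $v$ with the entries outside $S$ set to zero, and put
$$\|v\|_{\rm av}=\frac1m\sum_i|v_i|,\qquad \sigma_\rho(v)=\min_{|S|\le\rho m}\|v_{S^c}\|_{\rm av}.$$
A decoder is **$\rho$-robust** for $A$ if its output satisfies
$$\|\hat x-x\|\le C\,\sigma_\rho(e)\qquad\text{for all $s$-sparse $x$ and all }e\in\mathbb R^m,$$
with $C$ independent of the dimensions. In particular, it corrects any $\rho m$ errors exactly.

### Previous results

- Dwork, McSherry and Talwar [2] proved that, with $m=O(n)$, $\ell_1$ regression corrects any fraction of errors below $0.239\ldots$, and no larger fraction.
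- Karmalkar and Price [3] proved the guarantee above for the same range of $\rho$ with $m=O(s\log(2n/s))$, given $\|x\|_1$ in the sparse case. They wrote: "It remains an open question whether any polynomial time algorithm can be robust for all $\eta<0.5$."
- Nonconvex $\ell_p$ regression approaches $1/2$ as $p\to0$ [4], but no efficient algorithm for it is known.
- List-decodable regression handles an inlier fraction $\alpha$ with $n^{O(1/\alpha^4)}$ samples [5, 6], and to arbitrary accuracy with $n^{\tilde O(1/\alpha^6)}$ samples [7]. In those contamination models, an unspecified polynomial in $n$ therefore suffices for $\rho<1/2$. The lower bound $n^{\Omega(1/\sqrt\alpha)}$ of [8] concerns a majority of outliers.
- The recent papers [9, 10] study the optimal error when $\rho$ is sufficiently small.

To my knowledge, $0.239$ was the best efficient threshold for $m=O(n)$, and it was not known whether it could be exceeded.

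### New results

Let $h_j$ be the orthonormal Hermite polynomials for $\gamma=N(0,1)$. Call a pair of real random variables $(Z,Y)$ **$k$-blind** if $Z\sim\gamma$ and $\mathbb E[h_j(Z)\mid Y]=0$ for $1\le j\le k$. In the language of [11], its generative exponent exceeds $k$. Define
$$\rho_k=\inf\{\Pr(Y\ne Z):(Z,Y)\text{ is $k$-blind}\},\qquad d=\min(s,\sqrt n).$$
The sequence $\rho_k$ is nondecreasing.

**Theorem 1 (decoder).** Fix $k\ge2$ and $0<\rho<\min(\rho_k,1/2)$. There are a constant $C$ and a polynomial-time decoder that is $\rho$-robust for $A$ with probability $1-O(1/n)$ whenever $m\ge Cd^k\log^Cn$. If $k=2$, then $m\ge Cn$ also suffices.

The decoder solves a bounded number of linear programs, semidefinite programs and eigenvalue problems of polynomial size. As usual, we treat these as polynomial-time primitives. The last two kinds only supply directions of constant correlation, so they are needed only to constant accuracy.

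**Theorem 2 (thresholds).** Let $\varphi$ be the standard normal density.

(a) $\rho_1=\Pr(|Z|>\sqrt{2\log2})\approx0.239$.

(b) There are $b\in(1.290,1.291)$, $t\approx1.034$ and $w\approx0.007$ such that, with $\beta=b-1/b$ and $I=(\beta/2-w,\beta/2+w)$,
$$\int_{I\cup[1/b,b]}(1-z^2)\varphi=0,\qquad \int_{I\cup[t,b]}z\varphi=\int_{1/b}^tz\varphi,\qquad 2\beta t=1+\frac{\beta^2}4-w^2.\tag{1}$$
For these values, $\rho_2=\Pr\big(|Z|\in I\cup(t,\infty)\big)\approx0.312$.

(c) $\rho_{10}>1/2$.

For the lower bounds, fix $k\ge1$, $\rho>\rho_k$, and a $k$-blind pair with $\Pr(Y\neq Z)<\rho$. Let $u$ be uniform among vectors with exactly $s$ nonzero entries, each $\pm s^{-1/2}$. For $\tau\in[0,1/2]$ put $x=\sqrt{1-\tau^2}\,u$.

Define a law $\mathbb P_u$ of $(a,Y)$ as follows. Draw independent standard Gaussians $a\in\mathbb R^n$ and $\xi\in\mathbb R$, set $Z=\langle a,x\rangle+\tau\xi$, and draw $Y$ from its conditional law given $Z$. Then $m$ independent samples satisfy $\sigma_\rho(y-Ax)\le\tau$ with probability tending to one as $m\to\infty$. Let $\mathbb Q$ be the product of the marginals of $a$ and $Y$.

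A statistical query of tolerance $\nu$ returns the mean of a function $g(a,Y)\in[-1,1]$ up to an adversarial error $\nu$. It corresponds to $\nu^{-2}$ samples.

**Theorem 3 (lower bounds).**

(a) Let $\tau>0$ and let $q$ be even. Suppose an algorithm makes at most $3^q/4$ statistical queries to $\mathbb P_u$, each of tolerance at least
$$\frac3\tau\Big(\frac{2(k+1)q}{d}\Big)^{(k+1)/2}.$$
Then, for some valid oracle, it achieves $\|\hat x-x\|\le1/4$ with probability at most $1/4+2/\sqrt n$.

(b) Let $\tau=0$ and $m=o((d/D)^{k+1})$. Let $f(A,y)$ be a polynomial of degree at most $D$ in $A$ whose coefficients are arbitrary square-integrable functions of $y$. Then
$$\big|\mathbb E_u\mathbb E_{\mathbb P_u^m}f-\mathbb E_{\mathbb Q^m}f\big|\le o(1)\sqrt{\operatorname{Var}_{\mathbb Q^m}f}.$$

A $\rho$-robust decoder solves the task in (a) when $\tau$ is a small constant. It also distinguishes the two laws in (b) when $(1-\rho)m>s$, because under $\mathbb Q^m$ almost surely no nonzero $s$-sparse vector satisfies $s+1$ of the equations.

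Taking $q$ and $D$ polylogarithmic gives the following numbers of measurements.

| Corruption rate | Dense | $s$-sparse |
|---|---|---|
| $\rho<\rho_1$ (known [2, 3]) | $O(n)$ | $O(s\log(2n/s))$ |
| $\rho_1<\rho<\rho_2$ | $\Theta(n)$ | $\tilde\Theta(\min(s^2,n))$ |
| $\rho_{k-1}<\rho<\min(\rho_k,\frac12)$, $3\le k\le10$ | $\tilde\Theta(n^{k/2})$ | $\tilde\Theta(\min(s^k,n^{k/2}))$ |

This answers the question of [3]. Every $\rho<1/2$ is tolerated efficiently with $\tilde O(\min(s^{10},n^5))$ measurements. With the number of measurements used in [3], the limit in the two models is $\rho_2$ for dense signals and $\rho_1$ when $n^{\Omega(1)}\le s\le n^{1-\Omega(1)}$.

The decoder guarantees are unconditional, while the lower bounds hold in the two stated models. The critical rates $\rho=\rho_k$ are not resolved, and I do not evaluate $\rho_3,\dots,\rho_9$, so some ranges in the last row may be empty. The constants in Theorem 1 are not explicit.

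There is also a consequence for compressed sensing. It is noted in [1] that no efficient algorithm was known to beat the *strong* threshold of $\ell_1$ minimization for Gaussian matrices.

**Corollary 4.** There is $\delta_0<1$ with the following property. If $B$ is an $M\times N$ Gaussian matrix and $M/N\to\delta\in(\delta_0,1)$, then with high probability a randomized polynomial-time algorithm recovers all $0.31N$-sparse vectors $e$ from $Be$. For every $\delta<1$, $\ell_1$ minimization fails with high probability on some $0.24N$-sparse vector.

*Proof.* The kernel of $B$ is a uniformly random subspace. Multiply an orthonormal basis of it by a Haar orthogonal matrix and then by the square root of an independent Wishart matrix with $N$ degrees of freedom. This gives a standard Gaussian $N\times(N-M)$ matrix $A$ with range $\ker B$. Any solution of $By=Be$ has the form $y=Ax+e$, so Theorems 1 and 2(b) apply.

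The largest $0.24N$ entries of the first column of $A$ carry more than half of its $\ell_1$ norm with high probability. This violates the null space property. ∎

### The method

The idea of [1] is that a failed $\ell_1$ solution is still useful. Stability bounds its error by the tail of the sparse vector. Its largest entries then reveal most of the support, and a second, weighted $\ell_1$ program exploits this. The middle step needs the error to be small compared with most nonzero entries. In [1] that comes from assuming Gaussian amplitudes.

Our sparse vector is $e$, and its amplitudes are adversarial. We replace the assumption by a refinement step, which weights the rows by their residuals and shrinks the error by any constant factor. Each round of reweighting then raises the tolerated fraction by a fixed amount.

The refinement is related to moment descent for mixtures of regressions [12]. Here the weights depend adversarially on all of $A$. Property (G2) below controls all weights at once.

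## 2. Two properties of the matrix

Sections 2–4 treat the dense case, which also covers $s\ge\sqrt n$.

Let $H_j(a)$ be the normalized Hermite tensor of order $j\ge1$. It is symmetric. For standard Gaussian $a$, unit vectors $u$ and all tensors $X$,
$$\langle H_j(a),u^{\otimes j}\rangle=h_j(\langle a,u\rangle),\qquad \mathbb EH_j(a)=0,\qquad \mathbb E\langle H_j(a),X\rangle^2\le\|X\|^2.\tag2$$

Define compact convex sets $\mathcal X_j$ of tensors of order $j$.

- $\mathcal X_1$ is the unit ball.
- $\mathcal X_{2l}$ consists of the tensors whose $n^l\times n^l$ flattening is positive semidefinite with trace at most 1.
- $\mathcal X_{2l+1}$, for $l\ge1$, consists of the tensors whose $n\times n^{2l}$ flattening $X$ satisfies $\begin{pmatrix}V&X\\X^T&W\end{pmatrix}\succeq0$ for some $V,W$ of trace at most 1. We require $W$, viewed as a tensor of order $4l$, to be fully symmetric.

Each $\mathcal X_j$ contains $u^{\otimes j}$ for every unit $u$.

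Call $A$ **$\varepsilon$-good** if the following hold.

**(G1)** For every unit $u$, the empirical law of the entries of $Au$ is within $\varepsilon$ of $\gamma$ in the Wasserstein distance $W_k$.

**(G2)** For all $j\le k$ and $X\in\mathcal X_j$, we have $\frac1m\sum_i|\langle H_j(a_i),X\rangle|\le\|X\|+\varepsilon$.

**Proposition 5.** Fix $k\ge2$ and $\varepsilon>0$. For large enough $C$, the matrix $A$ is $\varepsilon$-good with probability $1-O(1/n)$ if $m\ge Cn^{k/2}\log^Cn$, or if $k=2$ and $m\ge Cn$.

The proof is in Section 4.

For an event $E$ of probability $q$ we have $q^2/2\le\mathbb E[|Z|;E]\le\sqrt q$. The lower bound holds because $|Z|$ has density below 1. So (G1), with $\varepsilon\le1/5$, gives for all $v$ and $|S|=qm$
$$\|Av\|_{\rm av}\le\|v\|,\qquad (q^2/2-\varepsilon)\|v\|\le\|(Av)_S\|_{\rm av}\le(\sqrt q+\varepsilon)\|v\|.\tag3$$

## 3. The decoder

Fix $k$ and $\rho$ as in Theorem 1. Put $\kappa=(1-2\rho)^2/4$ and $\psi(r)=r/(1+|r|)$.

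### 3.1 Residuals correlate with a low moment

**Lemma 6.** There is $\delta\in(0,1)$ with the following property. Suppose $|U|\le1$, $W_k(\operatorname{Law}Z,\gamma)\le\delta$, and
$$\Pr(|U-\psi(\lambda Z)|>\delta)\le\rho+\delta\quad\text{for some }\lambda\in[1/2,2/\kappa].$$
Then $|\mathbb E\,U^\ell h_j(Z)|\ge\delta$ for some integers $0\le\ell\le1/\delta$ and $1\le j\le k$.

*Proof.* Otherwise take counterexamples $(Z_N,U_N,\lambda_N)$ for $\delta=1/N$. Along a subsequence, $\lambda_N\to\lambda$ and $(Z_N,U_N)$ converges in law to a pair $(Z,U)$ with $Z\sim\gamma$.

Convergence in $W_k$ makes $|Z_N|^k$ uniformly integrable. Hence $\mathbb E\,U^\ell h_j(Z)=0$ for all $\ell\ge0$ and $1\le j\le k$. Polynomials are dense in $C[-1,1]$, so $\mathbb E[h_j(Z)\mid U]=0$.

The portmanteau theorem gives $\Pr(|U-\psi(\lambda Z)|>\eta)\le\rho$ for every $\eta>0$. Put $Y=\psi^{-1}(U)/\lambda$ if $|U|<1$, and $Y=0$ otherwise. Then $(Z,Y)$ is $k$-blind and $\Pr(Y\ne Z)\le\rho<\rho_k$, a contradiction. ∎

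Fix this $\delta$ and assume $A$ is $\varepsilon$-good with $\varepsilon=\min(1/240,\kappa,\delta/2)$. The rest of this section is deterministic, so it holds for all $x$ and $e$ simultaneously.

Write $\sigma=\sigma_\rho(e)$ and $R(z)=\sigma_\rho(y-Az)$. The decoder can compute $R$, and
$$\kappa\|x-z\|-\sigma\le R(z)\le\|x-z\|+\sigma.\tag4$$
Both bounds follow from (3). For the lower one, delete the two sets that attain $R(z)$ and $\sigma$, leaving at least $(1-2\rho)m$ rows. Consequently, if $\hat z$ minimizes $R$ over a list containing $z$, then
$$\|x-\hat z\|\le(\|x-z\|+2\sigma)/\kappa.\tag5$$

### 3.2 Refinement

**Lemma 7.** Given $f\in[-1,1]^m$ and $j\le k$, one can compute a list of at most $16/\delta^2$ unit vectors with the following property. If $u$ is a unit vector and $\frac1m\sum_if_ih_j(\langle a_i,u\rangle)\ge\delta$, then $\langle u,v\rangle\ge\delta/3$ for some $v$ in the list.

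*Proof.* We use minimum-norm rounding, as in [5, 6]. Let $T=\frac1m\sum_if_iH_j(a_i)$. Compute the point $X$ of least norm in
$$\{X\in\mathcal X_j:\langle T,X\rangle\ge\delta\}.$$
If the set is empty, return the empty list.

By (G2), $\delta\le\|X\|+\varepsilon$, so $\|X\|\ge\delta/2$. The set is convex and contains $u^{\otimes j}$, so $\langle X,u^{\otimes j}\rangle\ge\|X\|^2$.

Let $M$ be the $n\times n^{j-1}$ flattening of $X/\|X\|$. Then $MM^T$ has trace 1 and $u^TMM^Tu\ge\delta^2/4$. Return both signs of the vectors in an orthonormal eigenbasis whose eigenvalues are at least $\delta^2/8$. The other eigenvectors contribute at most $\delta^2/8$ to $u^TMM^Tu$. So some returned vector has $\langle u,v\rangle\ge\delta/\sqrt8$. ∎

**Lemma 8.** For each $\zeta>0$ there are a constant $K\ge1$ and a polynomial-time map $\mathsf{Refine}$ such that, for all $z$,
$$\|x-\mathsf{Refine}(z)\|\le\zeta\|x-z\|+K\sigma.$$

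*Proof.* Put $c=\delta/3$. We define a bounded list of *children* of $z$, which always includes $z$ itself. If $R=R(z)>0$, set $U_i=\psi((y-Az)_i/R)$. Apply Lemma 7 to $f=\pm(U_i^\ell)_i$ for all $\ell\le1/\delta$ and $j\le k$. For each returned $v$, include the child $z+(c/2)Rv$.

Let $\Delta=x-z$ and $K_0=2/(\kappa\delta^2)$, and suppose $\|\Delta\|>K_0\sigma$. By (4), $\lambda=\|\Delta\|/R$ lies in $[1/2,2/\kappa]$, and $\sigma\le\delta^2R$. With $u=\Delta/\|\Delta\|$,
$$U_i=\psi(\lambda\langle a_i,u\rangle+e_i/R).$$
The function $\psi$ is 1-Lipschitz. At most $(\rho+\sigma/(\delta R))m\le(\rho+\delta)m$ indices have $|e_i|>\delta R$. So Lemma 6 applies to $(\langle a_i,u\rangle,U_i)$ with $i$ uniform.

Lemma 7 now returns some $v$ with $\langle u,v\rangle\ge c$. For this child,
$$\|\Delta-(c/2)Rv\|^2\le\|\Delta\|^2-c^2R\|\Delta\|+c^2R^2/4\le(1-c^2\kappa/4)\|\Delta\|^2.$$

Thus every $z$ has a child with error at most $\max(\theta\|x-z\|,K_0\sigma)$, where $\theta=(1-c^2\kappa/4)^{1/2}$. Choose $N$ with $\theta^N\le\kappa\zeta$. Generate all descendants to depth $N$ and return one that minimizes $R$. By (5), the claim holds with $K=(K_0+2)/\kappa$. ∎

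### 3.3 Reweighting

Put $\omega=2^{-10}$ and $\eta=\min(\omega/3,1/2-\rho)$. We may assume $m\ge2/\omega$.

**Lemma 9.** Let $|L|\le m/2$, and let $z$ minimize $\|(y-Az)_{L^c}\|_{\rm av}$. For every $S$ with $|S|\le\omega m$,
$$\|x-z\|\le40\,\|e_{(L\cup S)^c}\|_{\rm av}.$$

*Proof.* Let $J(v)=\|(Av)_{L^c}\|_{\rm av}-2\|(Av)_S\|_{\rm av}$. By (3), $J(v)\ge(1/16-3\varepsilon)\|v\|\ge\|v\|/20$. The triangle inequality gives
$$\|(y-Az)_{L^c}\|_{\rm av}-\|e_{L^c}\|_{\rm av}\ge J(x-z)-2\|e_{(L\cup S)^c}\|_{\rm av}.\tag6$$
The left side is at most zero by optimality. ∎

Let $\mathsf{Reweight}(z)$ be a minimizer in Lemma 9, where $L$ indexes the $\lfloor m/2\rfloor$ entries of $y-Az$ of largest magnitude. The next lemma is our version of the approximate support recovery argument of [1].

**Lemma 10.** Let $0\le p\le\rho$ and $r=\sigma_p(e)>0$. If $\sigma\le\eta r/8$ and $\|x-z\|\le\eta r/8$, then
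$$\|x-\mathsf{Reweight}(z)\|\le40\,\sigma_{p+\omega/3}(e).$$

*Proof.* By (3), the set $B=\{i:|\langle a_i,x-z\rangle|>r/4\}$ has size at most $\eta m/2$. The set $\{i:|e_i|>r/4\}$ has size at most $(\rho+\eta/2)m$. So at most $m/2$ residuals exceed $r/2$ in magnitude, and all of them lie in $L$.

Let $E_p$ index the $\lfloor pm\rfloor$ entries of $e$ of largest magnitude, with ties broken consistently. Each has magnitude at least $r$. Hence $E_p\setminus B\subseteq L$.

The set $S=E_{p+\omega/3}\setminus L$ therefore has size at most $\eta m/2+\omega m/3+1\le\omega m$. Apply Lemma 9. ∎

### 3.4 The algorithm

Use Lemma 8 with $\zeta=\eta/640$.

1. Let $z_0$ minimize $\|y-Az\|_1$.
2. For $0\le i<\lceil3\rho/\omega\rceil$, let $z_{i+1}=\mathsf{Reweight}(\mathsf{Refine}(z_i))$.
3. Output the iterate with the least value of $R$.

*Proof of Theorem 1 in the dense case.* Put $r_i=\sigma_{i\omega/3}(e)$. Let $i_*$ be the first index with $r_i\le16K\sigma/\eta$. Then $i_*\le\lceil3\rho/\omega\rceil$.

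We claim that $\|x-z_i\|\le40r_i$ for $i\le i_*$. For $i=0$ this is Lemma 9 with $L=S=\emptyset$. If it holds for some $i<i_*$, then $\sigma\le\eta r_i/8$ and
$$\|x-\mathsf{Refine}(z_i)\|\le40\zeta r_i+K\sigma\le\eta r_i/8.$$
Lemma 10 gives the claim for $i+1$.

Hence $\|x-z_{i_*}\|\le640K\sigma/\eta$, and (5) finishes the proof. ∎

## 4. Proof of Proposition 5

### Property (G1)

Let $F(g)$ be the $W_k$ distance from the empirical law of $g\in\mathbb R^m$ to $\gamma$. Since $k\ge2$, the function $F$ is $m^{-1/k}$-Lipschitz. For standard Gaussian $g$, $\mathbb EF(g)\to0$ as $m\to\infty$. For fixed unit $u$, $\varepsilon'\le1/2$ and large $m$, Gaussian concentration gives
$$\Pr(F(Au)>2\varepsilon')\le\exp(-\varepsilon'^2m^{2/k}/2).$$

Take a union bound over an $\varepsilon'$-net of the sphere of size at most $(3/\varepsilon')^n$. It fails with probability at most $\exp(-n)$ once $m\ge Cn^{k/2}$.

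On this event, the seminorm $m^{-1/k}\|Au\|_k$ is at most $\|Z\|_{L^k}+1$ on the net. It is therefore at most twice that on the sphere. So $F(Au)\le2\varepsilon'+2\varepsilon'(\|Z\|_{L^k}+1)$ for every unit $u$. Choose $\varepsilon'$ small.

### Property (G2): reduction to random signs

Let $p=\lceil\log(mn)\rceil$ and fix $j\le k$. Put
$$\Gamma=\sup_{X\in\mathcal X_j}\Big|\frac1m\sum_i|\langle H_j(a_i),X\rangle|-\mathbb E|\langle H_j(a),X\rangle|\Big|.$$
Let $G_i=\pm H_j(a_i)$ with independent uniform signs, and set
$$T=\sum_iG_i,\qquad \Lambda=\sup_{X\in\mathcal X_j}|\langle T,X\rangle|.$$

Symmetrization and the contraction principle [13, Lemma 6.3 and Theorem 4.12] each cost a factor of two. They give $\|\Gamma\|_{L^p}\le4\|\Lambda\|_{L^p}/m$. By (2), $\mathbb E|\langle H_j(a),X\rangle|\le\|X\|$. Also $\Pr(\Gamma>3\|\Gamma\|_{L^p})\le1/n$. So it suffices to show
$$\|\Lambda\|_{L^p}\le\varepsilon m/12.\tag7$$

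For $j\le2$, the standard bounds for a Gaussian vector and a Gaussian sample covariance matrix [14, Theorem 4.6.1] give
$$\|\Lambda\|_{L^p}\le C\big(\sqrt{m(n+p)}+n+p\big).$$
This proves (7) for $m\ge Cn$ and settles $k=2$.

For $j\ge3$, let $\lesssim$ hide factors $C_kp^{C_k}$. We prove that
$$\|\Lambda\|_{L^p}\lesssim(mn^{j/2})^{1/2}\qquad\text{when }m\ge n^{j/2}.\tag8$$
This implies (7) under the hypothesis of the proposition.

### Proof of (8)

For a random matrix $M$, write $|M|_p=(\mathbb E\|M\|_{\rm op}^p)^{1/p}$. We use the matrix Rosenthal inequality [15, Theorem A.1], in the form obtained by symmetrization and dilation. If $M_1,\dots,M_m$ are independent copies of a centered matrix $M$ with dimensions at most $n^k$, then
$$\Big|\sum_iM_i\Big|_p\lesssim\sqrt{m\max(\|\mathbb EMM^T\|_{\rm op},\|\mathbb EM^TM\|_{\rm op})}+|M|_p.\tag9$$

Let $G$ be a copy of $G_i$. By (2) and Gaussian hypercontractivity, $\big\|\|G\|\big\|_{L^{2p}}\lesssim n^{j/2}$. By (2), every $N_1\times N_2$ flattening of $G$ satisfies $\mathbb EGG^T\preceq N_2I$ and $\mathbb EG^TG\preceq N_1I$. So the same flattening of $T$ satisfies
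$$|T|_p\lesssim\sqrt{m\max(N_1,N_2)}+n^{j/2}.\tag{10}$$
For even $j$, the square flattening gives (8).

For $j=2l+1$ we use the Cauchy–Schwarz argument familiar from refutation and tensor completion [16]. Flatten tensors as $n\times n^{2l}$ matrices, and write $S^r$ for row $r$ of $S$, reshaped as an $n^l\times n^l$ matrix. These slices are symmetric when $S$ is a symmetric tensor. Define
$$\mathcal B(S,S')=\sum_rS^r\otimes S'^r.$$

The semidefinite constraint and $\operatorname{tr}V\le1$ give $\langle T,X\rangle^2\le\langle T^TT,W\rangle$. The symmetry of $W$ gives $\langle G_i^TG_{i'},W\rangle=\langle\mathcal B(G_i,G_{i'}),W\rangle$. Therefore
$$\Lambda^2\le\Big\|\sum_iG_i^TG_i\Big\|_{\rm op}+\Big\|\sum_{i\ne i'}\mathcal B(G_i,G_{i'})\Big\|_{\rm op}.\tag{11}$$

*First term.* We have $\mathbb EG^TG\preceq nI$. By hypercontractivity,
$$\|\mathbb E(G^TG)^2\|_{\rm op}\le\sup_{\|v\|=1}\mathbb E\|G\|^2\|Gv\|^2\lesssim n^{j+1}.$$
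After centering, (9) bounds the first term in $L^p$ by $\lesssim mn+\sqrt{mn^{j+1}}+n^j\lesssim mn^{j/2}$.

*Second term.* Split the indices at random into two classes and apply Jensen's inequality. This bounds the second term in $L^p$ by $4|\mathcal B(T,T')|_p$, where $T'$ is an independent copy of $T$.

For a fixed symmetric tensor $S$, let $\nu(S)$ be the operator norm of its $n^{l+1}\times n^l$ flattening. Write a unit vector $v\in\mathbb R^{n^l}\otimes\mathbb R^{n^l}$ in blocks $v_\beta$. Coordinate $(\alpha,\alpha')$ of $\mathcal B(G,S)v$ is $\sum_{r,\beta}G^r_{\alpha\beta}(S^rv_\beta)_{\alpha'}$. So (2) gives
$$\mathbb E\|\mathcal B(G,S)v\|^2\le n^l\sum_{r,\beta}\|S^rv_\beta\|^2\le n^l\nu(S)^2.$$
The same bound holds for $\mathcal B(S,G)$, and both matrices are symmetric.

Apply (9) conditionally in each argument in turn, with $G'$ an independent copy of $G$:
$$|\mathcal B(T,T')|_p\lesssim\sqrt{mn^l}\,\big(\|\nu(T')\|_{L^p}+\|\nu(G)\|_{L^p}\big)+|\mathcal B(G,G')|_p.$$
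Now use (10), $\nu(G)\le\|G\|$ and $\|\mathcal B(G,G')\|_{\rm op}\le\|G\|\|G'\|$. The right side is
$$\lesssim\sqrt{mn^l}\,\big(\sqrt{mn^{l+1}}+n^{j/2}\big)+n^j\lesssim mn^{j/2}.$$
With (11), this proves (8). ∎

## 5. Sparse signals

Suppose $s<\sqrt n$ and $m\ge Cs^k\log^Cn$. Let $s'=C's$, where $C'$ is a large integer depending only on $k$ and $\rho$. Three changes complete the proof of Theorem 1.

**The good event.** Require (G1) only for $s'$-sparse $u$. The net argument now includes a union over supports. It needs $m^{2/k}$ to exceed a large multiple of $s'\log n$, which holds.

Replace $\mathcal X_j$ by the entrywise $\ell_1$ ball of radius $s'^{j/2}$. This ball contains $u^{\otimes j}$ for every $s'$-sparse unit $u$. By (2) and hypercontractivity, each entry of $T$ has $L^p$ norm $\lesssim\sqrt m$. As $p\ge\log n$, so does the largest entry. Thus $\|\Lambda\|_{L^p}\lesssim s'^{j/2}\sqrt m$, which gives (7).

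**Lemma 9.** Add $\|z\|_1/(80\sqrt s)$ to the objective, and keep only the $s$ largest entries of the minimizer. Do this also when computing $z_0$.

Split any $v$ into blocks $v_0,v_1,\dots$ of size $s'$, in decreasing order of magnitude. Then $\sum_{i\ge1}\|v_i\|\le\|v\|_1/\sqrt{s'}$. Applying (3) to the blocks gives
$$J(v)\ge\|v\|/20-4\|v\|_1/\sqrt{s'}.$$
For the minimizer $z$ and $\Delta=x-z$, we have $\|z\|_1-\|x\|_1\ge\|\Delta\|_1-2\sqrt s\|\Delta\|$. If $C'\ge320^2$, optimality and (6) yield $\|\Delta\|\le80\|e_{(L\cup S)^c}\|_{\rm av}$.

Truncation at most doubles the error. So Lemmas 9 and 10 hold with 160 in place of 40, and we take $\zeta=\eta/2560$.

**Lemma 8.** If $z$ is $s_1$-sparse, then $u$ is $(s+s_1)$-sparse. Truncate each returned $v$ to its $\lceil36(s+s_1)/\delta^2\rceil$ largest entries, obtaining $v'$. Then
$$|\langle u,v-v'\rangle|\le\|u\|_1\|v-v'\|_\infty\le\delta/6.$$
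The proof therefore works with $c=\delta/6$.

Each call to $\mathsf{Refine}$ starts from an $s$-sparse vector and has a bounded depth that does not depend on $C'$. For large $C'$, every difference $x-z$ to which we apply (G1), (3) or (4) is thus $s'$-sparse. ∎

## 6. Proof of Theorem 2

Both constructions below are invariant under $(Z,Y)\mapsto(-Z,-Y)$. We call outcomes with $Y=Z$ inliers and the others outliers.

### (a) One moment

Let $t_1=\sqrt{2\log2}$, so that $\mathbb E[|Z|;|Z|>t_1]=\frac12\mathbb E|Z|$. A 1-blind pair has $\mathbb E[Z\operatorname{sign}Y]=0$. Hence $\mathbb E[|Z|;Y\ne Z]\ge\frac12\mathbb E|Z|$, which forces $\Pr(Y\ne Z)\ge\Pr(|Z|>t_1)$.

Conversely, put $Y=Z$ when $|Z|\le t_1$. When $|Z|=z>t_1$, give $Y$ the opposite sign and the magnitude $y$ defined by $\varphi(y)+\varphi(z)=\varphi(0)$. Then $y\varphi(y)\,dy=z\varphi(z)|dz|$, so $\mathbb E[Z\mid Y]=0$.

### (b) Two moments

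**Solving (1).** The integrands have primitives $z\varphi$ and $-\varphi$. For $b\in[1.290,1.291]$, the first equation determines $w\in(0.0070,0.0071)$ and the second determines $t\in(1.0337,1.0340)$. Both depend continuously on $b$. The values at the endpoints, rounded, are:

| $b$ | $w$ | $t$ | $2\beta t-1-\beta^2/4+w^2$ |
|---|---|---|---|
| 1.290 | 0.00701 | 1.03374 | $-0.002$ |
| 1.291 | 0.00707 | 1.03396 | $+0.001$ |

So the third equation has a solution in between. Put $B=I\cup(t,\infty)$. Then $\Pr(|Z|\in B)\approx0.011+0.301=0.312$. Note that $I\subset(1/4,1/b)$.

**Lower bound on $\rho_2$.** For $z\ge0$ define
$$g_+(z)=(z^2+\beta z-1)_+,\qquad g_-(z)=(1+\beta z-z^2)_+,\qquad g=g_++g_-.$$
The first is positive exactly for $z>1/b$, and the second exactly for $z<b$.

For a 2-blind pair, the variable
$$\mathbf 1_{\{|Y|>1/b\}}\,(Z^2-1+\beta Z\operatorname{sign}Y)$$
has mean zero. It equals $g_+(|Z|)$ when $Y=Z$, and it is always at least $-g_-(|Z|)$. Hence
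$$\mathbb E[g(|Z|);Y\ne Z]\ge\mathbb Eg_+(|Z|)=\mathbb E[g(|Z|);|Z|\in B].$$
The equality follows from the first two equations of (1).

The third equation says that $B=\{g>2\beta t\}$. So the event $\{|Z|\in B\}$ maximizes $\mathbb E[g(|Z|)-2\beta t;E]$ over all events $E$. Together with the last display, this gives $\Pr(Y\ne Z)\ge\Pr(|Z|\in B)$.

**A matching pair.** Put $Y=Z$ when $|Z|\notin B$, and let $r(z)=z-1/z$. We label the outliers in two groups.

*Group 1: outlier magnitudes in $I\cup(t,b)$, inlier magnitudes in $[1/b,t]$.* Let $\mu$ be the image of the measure $y\varphi(y)\,dy$ on $[1/b,t]$ under $-r$. Let $\mu'$ be the image of $z\varphi(z)\,dz$ on $I\cup(t,b)$ under $r$. By (1), they have the same mass and the same mean.

The density of $\mu'-\mu$ is nonnegative below $-r(t)$ and nonpositive on $(-r(t),r(t))$. It is nonnegative above $r(t)$, because for $t<z<b$ the ratio of the two densities at $r(z)$ is
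$$z^4\varphi(z)/\varphi(1/z)=\exp(4v-\sinh2v)>1,\qquad v=\log z\in(0,0.26).$$
For convex $f$, subtracting the affine function that agrees with $f$ at $\pm r(t)$ now shows that $\int f\,d\mu\le\int f\,d\mu'$.

Strassen's theorem [17] says that measures in this convex order have a martingale coupling. So there is a measure $\pi(dy,dz)$ with marginals $y\varphi(y)\,dy$ and $z\varphi(z)\,dz$ such that
$$\int r(z)\,\pi(dz\mid y)=-r(y).$$

Give an outlier of magnitude $z$ a label of the opposite sign, with magnitude drawn from $\pi(dy\mid z)$. The outliers with label $y>0$ then have mass $\pi(dy,dz)/z$ at the point $-z$. Their contributions to the moments $Z$ and $Z^2-1$ are $-y\varphi(y)\,dy$ and $-(y^2-1)\varphi(y)\,dy$. These cancel the contributions of the inliers.

*Group 2: outlier magnitudes above $b$, inlier magnitudes in $(0,1/b)\setminus I$.* For such an inlier magnitude $y$, define $z=z(y)>b$ by
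$$z\varphi(z)=\int_{(0,y)\setminus I}(1-v^2)\varphi(v)\,dv.$$
By the first equation of (1), this is a bijection onto $(b,\infty)$ up to null sets. It satisfies
$$(z^2-1)\varphi(z)|dz|=(1-y^2)\varphi(y)\,dy.\tag{12}$$

We claim that $z\le1/y$. Let $D(y)=y\varphi(y)-\varphi(1/y)/y$ on $(0,1)$. Its derivative has the sign of $\sinh2v-4v$ at $v=\log(1/y)$. So $D$ increases and then decreases, and it vanishes at both ends. In particular $D\ge0$.

Also $D(1/4)>0.09>D(1/b)$. So on $[1/4,1/b]$ we have $D\ge D(1/b)=\int_I(1-v^2)\varphi$. It follows that $z\varphi(z)\ge\varphi(1/y)/y$ for every $y$ in the group. Since $z\varphi(z)$ decreases for $z>1$, the claim follows.

By (12) and the claim,
$$\vartheta:=\frac{y\varphi(y)\,dy}{z\varphi(z)|dz|}=\frac{r(z)}{r(1/y)}\le1.$$
Give the outlier a label of magnitude $y$, with sign opposite to its own with probability $(1+\vartheta)/2$. This balances the first moment, and (12) balances the second.

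The pair is 2-blind and has $\Pr(Y\ne Z)=\Pr(|Z|\in B)$.

### (c) Ten moments

We use the classical Christoffel function bound. Let
$$\mathcal K(y)=\sum_{j=0}^5h_j(y)^2,\qquad p_y(z)=\mathcal K(y)^{-1/2}\sum_{j=0}^5h_j(y)h_j(z).$$
The polynomial $p_y^2$ has degree at most 10 and Gaussian mean 1. So a 10-blind pair satisfies
$$1=\mathbb E\,p_Y(Z)^2\ge\mathbb E[\mathcal K(Z);Y=Z].$$
With $v=z^2$, direct expansion gives
$$120\,\mathcal K(z)=225+120v+v\Big[\big(v^2-\tfrac{15}2v+10\big)^2+\tfrac{55}4v^2+5\Big].$$
Thus $\mathcal K(z)\ge15/8+z^2$.

Let $\alpha=\Pr(Y=Z)$. Since $\varphi\le(2\pi)^{-1/2}$, we have $\mathbb E[Z^2;Y=Z]\ge\pi\alpha^3/6$. Hence $15\alpha/8+\pi\alpha^3/6\le1$, which forces $\alpha<0.499$. ∎

## 7. Proof of Theorem 3

Once a blind pair is given, the proof is the usual Hermite calculation for a hidden direction [8, 11]. We include it to cover every sparsity level.

**Overlaps.** Let $u,u'$ be independent and put $t=\langle u,u'\rangle$. Let $O$ be the size of the intersection of their supports. For an integer $q\ge1$, expand $O^q$ over $q$-tuples from the support of $u$. Each successive index either repeats an earlier one, in at most $q$ ways, or is new. A new index lies in the support of $u'$ with conditional probability at most $s/n$. Hence $\mathbb EO^q\le(q+s^2/n)^q$. Khintchine's inequality then gives
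$$\|t\|_{L^q}\le\sqrt{q(q+s^2/n)}\,/s\le2q/d.\tag{13}$$

**Hermite coefficients.** Put $\zeta_j(Y)=\mathbb E[h_j(Z)\mid Y]$ and $\lambda_j=\mathbb E\zeta_j(Y)^2$. Then $\lambda_0=1$, $\lambda_1=\dots=\lambda_k=0$, and all $\lambda_j\le1$. For a multi-index $\alpha$ with $|\alpha|=j$, the Hermite generating function gives
$$\mathbb E_{\mathbb P_u}[h_\alpha(a)\mid Y]=\sqrt{j!/\alpha!}\;x^\alpha\zeta_j(Y).\tag{14}$$

**(a)** Given $Z$, the vector $a$ has law $N(Zx,I-xx^T)$. Its density relative to $N(0,I)$ has squared $L^2$ norm $\sum_j\|x\|^{2j}h_j(Z)^2$, whose mean is $\tau^{-2}$. By Jensen's inequality, $L_u=d\mathbb P_u/d\mathbb Q$ lies in $L^2(\mathbb Q)$. By (14),
$$|\langle L_u-1,L_{u'}-1\rangle_{\mathbb Q}|=\Big|\sum_{j>k}\lambda_j(1-\tau^2)^jt^j\Big|\le\tau^{-2}|t|^{k+1}.$$

We now use the tensor-power argument of [18]. For a query $g$, Cauchy–Schwarz gives
$$\mathbb E_u\langle L_u-1,g\rangle_{\mathbb Q}^q\le\big\|\mathbb E_u(L_u-1)^{\otimes q}\big\|_{L^2(\mathbb Q^q)}\le\tau^{-q}\big(\mathbb E|t|^{(k+1)q}\big)^{1/2}.$$
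By (13) and Markov's inequality, $\mathbb E_{\mathbb Q}g$ is a valid answer except with probability $3^{-q}$ over $u$.

Run the algorithm with these answers. With probability at least $3/4$ they are all valid, and the output of this run is independent of $u$. If a fixed output is within $1/4$ of two independent signals, then $t\ge5/6$. Since $\mathbb Et^2=1/n$, a fixed output succeeds with probability at most $2/\sqrt n$.

**(b)** Expand $f$ in Hermite polynomials of $A$. The term of degree zero has the same mean under both laws. By (14) and Cauchy–Schwarz, the squared difference of the means is at most
$$\operatorname{Var}_{\mathbb Q^m}(f)\sum_{j=k+1}^Dc_j\,\mathbb E|t|^j,$$
where $c_j$ is the coefficient of $r^j$ in $(\sum_i\lambda_ir^i)^m$.

Evaluating this series at $r=\frac12m^{-1/(k+1)}$ gives $c_j\le r^{-j}(1+2r^{k+1})^m\le3r^{-j}$. By (13), the sum is at most
$$3\sum_{j>k}\big(4Dm^{1/(k+1)}/d\big)^j=o(1).\qquad∎$$
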